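\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}

\title[Almost Linear Bounds on Torsion]{A Short Proof of Almost Linear Bounds on Torsion From Rational Geometric Isogeny Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2024, Bourdon and Genao proved that if an elliptic curve $E$ over a number field $F$ of degree $d$ is geometrically isogenous to an elliptic curve over $\Q$, then $E(F)[\tors]$ has exponent $O_\epsilon(d^{2+\epsilon})$ and order $O_\epsilon(d^{3+\epsilon})$. We give a short proof of the stronger bound
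\[
\#E(F)[\tors]\leq c_\epsilon\cdot d^{1+\epsilon},
\]
in which the $1$ is optimal. The only deep input is the theorem of Mazur and Kenku on cyclic isogenies over $\Q$. The argument treats small and large primes alike, and it does not distinguish curves with complex multiplication.
\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $F$ of degree $d$. Its torsion subgroup $E(F)[\tors]$ is finite, and by a theorem of Merel \cite{Mer96} its order is bounded in terms of $d$ alone. The explicit bounds coming from the work of Merel and Parent \cite{Par99} grow at least exponentially with $d$, and much slower growth is expected.

\begin{conjecture*}
The order of $E(F)[\tors]$ is bounded by a polynomial in $[F:\Q]$ which is independent of $E$ and $F$.
\end{conjecture*}

The conjecture is known for several families. Hindry and Silverman \cite{HS99} obtained the bound $O(d\log d)$ for curves with integral $j$-invariant. Clark and Pollack obtained $O(d\log\log d)$ for curves with complex multiplication (CM) in \cite{CP15}, and $O_\epsilon(d^{5/2+\epsilon})$ for the family $\cF_\Q$ of curves with rational $j$-invariant in \cite{CP18}.

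Our subject is the larger family $\cI_\Q$ of all elliptic curves $E/F$ which are isogenous over $\oQ$ to some elliptic curve defined over $\Q$. Bourdon and Genao \cite[Theorem 1]{BG24} proved that for each $\epsilon>0$ there is a $c_\epsilon>0$ with
\begin{equation}\label{Eqn_BG}
\exp E(F)[\tors]\leq c_\epsilon\cdot d^{2+\epsilon}
\quad\text{and}\quad
\#E(F)[\tors]\leq c_\epsilon\cdot d^{3+\epsilon}
\end{equation}
for all $E/F\in\cI_\Q$, where $\exp$ denotes the exponent of a group. On $\cF_\Q$ they lowered these powers to $1+\epsilon$ and $3/2+\epsilon$ \cite[Theorem 2]{BG24}. For the non-CM curves in $\cF_\Q$, Bourdon \cite{Bou26} has since reached $1/2+\epsilon$ and $1+\epsilon$.

We give a simpler proof of \eqref{Eqn_BG}, which yields more.

\begin{theorem}\label{Thm_Main}
Given $\epsilon>0$, there is a constant $c_\epsilon>0$ such that every $E/F\in\cI_\Q$ satisfies
\[
\exp E(F)[\tors]\leq \#E(F)[\tors]\leq c_\epsilon\cdot[F:\Q]^{1+\epsilon}.
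\]
\end{theorem}

Theorem \ref{Thm_Main} contains both Theorems 1 and 2 of \cite{BG24}. The $1$ cannot be lowered, either for the order or for the exponent. Indeed, for each prime $\ell\equiv1\pmod 4$ the curve $y^2=x^3-x$ has a $\Q(i)$-rational endomorphism of degree $\ell$, and hence a point of order $\ell$ over a field of degree at most $2(\ell-1)$.

The proof of \eqref{Eqn_BG} in \cite{BG24} has three parts. For CM curves it quotes \cite{CP15}. For non-CM curves and primes $\ell\leq37$ it uses a uniform $\ell$-adic open image theorem \cite[Theorem 2.3]{CP18}. For $\ell>37$ it combines Furio and Lombardo's theorem on mod-$\ell$ images \cite{FL23}, results on canonical subgroups, Smith's ramification computations \cite{Smi}, and a degree formula from \cite{BELOV}. We need none of these. Apart from the Mazur--Kenku theorem, we use only standard facts about elliptic curves.

The idea is as follows. If $E(F)$ has a subgroup of order $\ell^k$, then every element of $G_F$ acts on the Tate module by a matrix $M$ with $\det(M-1)\equiv0\pmod{\ell^k}$. This congruence is invariant under isogeny, so after a small extension of $F$ it can be tested on a curve over $\Q$. At an ordinary or multiplicative prime, inertia supplies a matrix $g$ with eigenvalues $1$ and $u$, and the Mazur--Kenku theorem supplies a conjugate $h$ of $g$ in general position. For $M=g^ih^{-j}$ the congruence then says, up to a bounded factor, that $\ell^k$ divides $(u^i-1)(u^j-1)$. Few pairs $(i,j)$ satisfy this, and so $F$ has large degree. At a supersingular prime it is enough to count roots in the formal group.

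Several ingredients come from earlier work. The determinant congruence is the one studied by Katz \cite{Kat81}. Lozano-Robledo \cite{LR18} bounded the order of a torsion point through ramification above $\ell$, using formal groups in the supersingular case and the absence of rational isogenies in the other cases; we follow that division. The device of adjoining the $12$-torsion and taking the primes in decreasing order is due to Clark and Pollack \cite[\S3.2]{CP18}. What we add is the count over two conjugate inertia elements. It controls the whole torsion subgroup throughout the isogeny class, with no reference to the degree of the isogeny.

\section{Background and Prior Results}

\subsection{Galois representations and isogenies}
We regard number fields as subfields of $\oQ$, and write $G_K$ for the absolute Galois group of a field $K$. In this section and the next, $E_0/\Q$ is any elliptic curve and $\ell$ is any prime. A basis of the Tate module $T_\ell(E_0)$ gives a representation
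\[
\rho\colon G_\Q\rightarrow\GL_2(\Z_\ell),
\]
whose determinant is the $\ell$-adic cyclotomic character.

\begin{theorem}[Mazur \cite{Maz78}, Kenku \cite{Ken82}]\label{Thm_Mazur}
A $G_\Q$-stable finite cyclic subgroup of $E_0(\oQ)$ has order at most $163$.
\end{theorem}

\subsection{The action of inertia}\label{SubSect_Inertia}
Fix an embedding $\oQ\hookrightarrow\overline{\Q}_\ell$, so that $G_{\Q_\ell}\subseteq G_\Q$. The character $\det\rho$ maps the inertia subgroup of $G_{\Q_\ell}$ onto $\Z_\ell^\times$. Put
\[
L:=\Q_\ell(E_0[12])\quad\text{and}\quad r:=\#\GL_2(\Z/12\Z).
\]
Then $L/\Q_\ell$ is Galois of degree dividing $r$, and $E_0/L$ has good or multiplicative reduction by Raynaud's criterion \cite[Theorem 3.5]{SZ95}. Let $I$ be the inertia subgroup of $G_L$. We recall two standard consequences of the reduction map and the Tate uniformization; see \cite[Chapter VII]{Sil09} and \cite[Chapter IV, Appendix]{Ser68}.
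\begin{enumerate}
\item[(a)] Let $\tau\in I$ and $\ell\nmid m$. Then $(\tau-1)^2$ kills $E_0[m]$, so $\tau^m$ acts trivially on $E_0[m]$. If the reduction is good, then $\tau$ itself acts trivially.
\item[(b)] If the reduction is good ordinary or multiplicative, then $I$ acts trivially on a rank one quotient of $T_\ell(E_0)$. Hence for $\tau\in I$, the eigenvalues of $\rho(\tau)$ are $1$ and $\det\rho(\tau)$.
\end{enumerate}

\subsection{Torsion on an isogenous curve}
For finite subgroups $C\subseteq D$ of $E_0(\oQ)$, define
\[
H(C,D):=\{\sigma\in G_\Q~:~\sigma P-P\in C\text{ for all }P\in D\}.
\]
This is the open subgroup of elements which stabilize $C$ and $D$ and act trivially on $D/C$. The curve $E_0/C$ is defined over its fixed field, and so is every point of the subgroup $D/C$.

\begin{lemma}\label{Lem_Det}
If $D$ is an $\ell$-group and $[D:C]=\ell^k$, then $\ell^k\mid\det(\rho(\sigma)-1)$ for all $\sigma\in H(C,D)$.
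\end{lemma}
\begin{proof}
Identify $E_0[\ell^\infty]$ with $\Q_\ell^2/\Z_\ell^2$. The preimages of $C$ and $D$ in $\Q_\ell^2$ are lattices $\Lambda_C\subseteq\Lambda_D$ with $[\Lambda_D:\Lambda_C]=\ell^k$, and $\rho(\sigma)-1$ maps $\Lambda_D$ into $\Lambda_C$.
\end{proof}

\section{Lower Bounds for Degrees at a Single Prime}

The next proposition says that making a group of order $\ell^k$ rational on a curve isogenous to $E_0$ requires an extension of degree nearly $\ell^k$, even after torsion supported on larger primes has been adjoined. Set $c:=(4\cdot163\cdot r)^2$, an absolute constant.

\begin{proposition}\label{Prop_Local}
Let $C\subseteq D$ be finite $\ell$-subgroups of $E_0(\oQ)$ with $[D:C]=\ell^k>1$, and put $H:=H(C,D)$. Let $m\geq1$ be an integer all of whose prime factors exceed $\ell$, and put $N:=G_{\Q(E_0[m])}$. Then
\[
[N:N\cap H]\geq\frac{\ell^k}{c(k+1)}.
\]
\end{proposition}

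\begin{proof}
Write $t:=[N:N\cap H]$, and keep the notation of \S\ref{SubSect_Inertia}.

\medskip
\noindent\textit{Case 1: $E_0/L$ has good supersingular reduction.}
Let $L'/L$ be the finite extension fixed by $G_L\cap H$, with ring of integers $\mathcal O$ and normalized valuation $\nu$. Since $I\subseteq N$ by (a), the ramification index of $L'/L$ is $[I:I\cap H]\leq t$. Thus $\nu(\ell)\leq rt$.

The curve $E_0/C$ is isogenous to $E_0$ over $L'$, so it too has good supersingular reduction. Its group of $L'$-rational points $A:=D/C$ therefore reduces to zero, and we may view $A$ inside the formal group, as a subset of the maximal ideal of $\mathcal O$ \cite[Proposition VII.2.2]{Sil09}. Write multiplication by $\ell$ in the formal group as $[\ell](z)=zf(z)$, so that $f(0)=\ell$, and let $\ell^a$ be the exponent of $A$. The series
\[
f\big([\ell^{a-1}](z)\big)\in\mathcal O[[z]]
\]
has constant term $\ell$ and vanishes at every $z_0\in A$ of order $\ell^a$. These elements form the complement of a proper subgroup of $A$, so there are at least $\ell^k/2$ of them. Dividing out the factors $z-z_0$ one at a time shows that their product $\prod z_0$ divides $\ell$ in $\mathcal O$. Hence $\ell^k/2\leq\nu(\ell)\leq rt$, which is more than required.

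\medskip
\noindent\textit{Case 2: $E_0/L$ has good ordinary or multiplicative reduction.}
Let $u_0$ be a primitive root modulo $\ell^2$ if $\ell$ is odd, and let $u_0:=5$ if $\ell=2$. Its order modulo $\ell^s$ is at least $\ell^s/4$ for every $s\geq0$. Choose $\tau_0$ in the inertia subgroup of $G_{\Q_\ell}$ with $\det\rho(\tau_0)=u_0$, and set
\[
\tau:=\tau_0^{rm},\qquad g:=\rho(\tau),\qquad u:=u_0^{rm}.
\]
As $\tau_0^r\in I$, we have $\tau\in I\cap N$ by (a). As $m$ is prime to $\ell(\ell-1)$, the order of $u$ modulo $\ell^s$ is at least $\ell^s/(4r)$. Thus $u\neq1$, and
\begin{equation}\label{Eqn_Density}
\{i\in\Z:\ord_\ell(u^i-1)\geq s\}\ \text{ has density at most }\ 4r\ell^{-s}.
\end{equation}
This holds trivially for $s<0$ as well. (All the subsets of $\Z$ and $\Z^2$ that we consider are periodic, so a density is just a proportion of residue classes.)

By (b), the eigenvalues of $g$ are $1$ and $u$. Let $v$ be a column eigenvector and $w$ a row eigenvector for $u$, each with entries in $\Z_\ell$ and nonzero modulo $\ell$. The scalar $\lambda:=wv\in\Z_\ell$ is nonzero, and $\lambda^{-1}vw$ is the projection onto the $u$-eigenspace along the $1$-eigenspace. So
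\begin{equation}\label{Eqn_Powers}
g^i=1+(u^i-1)\lambda^{-1}vw\qquad\text{for all }i\in\Z.
\end{equation}

Next we choose a conjugate of $\tau$. Let $\ell^b$ be the least power of $\ell$ exceeding $163$. The span of $v$ and the kernel of $w$ are cyclic subgroups of order $\ell^b$ in $E_0[\ell^b]$, so by Theorem \ref{Thm_Mazur} their stabilizers are proper subgroups of $G_\Q$. No group is the union of two proper subgroups, so some $\sigma\in G_\Q$ lies in neither. Put
\[
v':=\rho(\sigma)v,\qquad w':=w\rho(\sigma)^{-1},\qquad
\delta:=\det\begin{bmatrix}v&v'\end{bmatrix}\cdot\det\begin{bmatrix}w\\w'\end{bmatrix}.
\]
Modulo $\ell^b$, the vector $v'$ is not a multiple of $v$, and $w'$ is not a multiple of $w$. Each of the two determinants thus has valuation at most $b-1$, and so
\begin{equation}\label{Eqn_Delta}
\ell^{\ord_\ell\delta}\leq163^2.
\end{equation}
Let $\theta:=\sigma\tau\sigma^{-1}$, which lies in $N$ because $N$ is normal in $G_\Q$, and let $h:=\rho(\theta)$. By \eqref{Eqn_Powers} and its conjugate,
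\[
\lambda(g^i-h^j)=\begin{bmatrix}v&v'\end{bmatrix}
\begin{bmatrix}u^i-1&0\\0&1-u^j\end{bmatrix}
\begin{bmatrix}w\\w'\end{bmatrix},
\]
and taking determinants gives
\begin{equation}\label{Eqn_Key}
\lambda^2u^j\det(g^ih^{-j}-1)=-\delta(u^i-1)(u^j-1).
\end{equation}

We finish by estimating in two ways the density of
\[
S:=\{(i,j)\in\Z^2~:~\ell^k\mid\delta(u^i-1)(u^j-1)\}.
\]
The coset $\tau^i\theta^{-j}H$ depends periodically on $(i,j)$, since $H$ is open. It takes at most $t$ values, since $\tau,\theta\in N$. So some value $\tau^{i_0}\theta^{-j_0}H$ is taken on a set of density at least $1/t$. Whenever $(i_0+i,j_0+j)$ lies in that set, we have
\[
\theta^{j_0}(\tau^i\theta^{-j})\theta^{-j_0}
=(\tau^{i_0}\theta^{-j_0})^{-1}\,\tau^{i_0+i}\theta^{-j_0-j}\in H.
\]
Determinants are invariant under conjugation, so Lemma \ref{Lem_Det} gives $\ell^k\mid\det(g^ih^{-j}-1)$, and then $(i,j)\in S$ by \eqref{Eqn_Key}. Thus $S$ has density at least $1/t$.

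On the other hand, for each $(i,j)\in S$ there is an $s\in\{0,\dots,k\}$ with
\[
\ord_\ell(u^i-1)\geq s\quad\text{and}\quad\ord_\ell(u^j-1)\geq k-s-\ord_\ell\delta.
\]
By \eqref{Eqn_Density} and \eqref{Eqn_Delta}, it follows that
\[
\frac1t\leq\sum_{s=0}^k\big(4r\ell^{-s}\big)\big(4r\cdot163^2\cdot\ell^{s-k}\big)=\frac{c(k+1)}{\ell^k}.\qedhere
\]
\end{proof}

\section{The Proof of Theorem \ref{Thm_Main}}

Let $E/F$ be geometrically isogenous to $E_0/\Q$, and fix an isogeny $\phi\colon E_0\rightarrow E$ over $\oQ$. The group $\Hom_{\oQ}(E_0,E)$ is free abelian of rank $1$ or $2$, and $G_F$ acts on it through a finite quotient. Finite subgroups of $\GL_2(\Z)$ have order at most $12$, so $\phi$ is defined over an extension $K/F$ of degree at most $12$. Put
\[
C:=\ker\phi,\qquad D:=\phi^{-1}\big(E(F)[\tors]\big),\qquad n:=[D:C]=\#E(F)[\tors].
\]
For $\sigma\in G_K$ and $P\in D$ we have $\phi(\sigma P-P)=\sigma\phi(P)-\phi(P)=0$. Therefore $G_K\subseteq H(C,D)$.

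Write $n=\ell_1^{k_1}\cdots\ell_e^{k_e}$ with primes $\ell_1>\dots>\ell_e$ and all $k_i\geq1$. Let $C_i$ and $D_i$ be the $\ell_i$-primary parts of $C$ and $D$, and set
\[
H_i:=H(C_i,D_i),\qquad\Gamma_0:=G_\Q,\qquad\Gamma_i:=H_1\cap\dots\cap H_i.
\]
Each $H_i$ contains $H(C,D)$, so $G_K\subseteq\Gamma_e$. The prime factors of $m_i:=\prod_{j<i}\#D_j$ all exceed $\ell_i$. The group $N_i:=G_{\Q(E_0[m_i])}$ fixes $D_1,\dots,D_{i-1}$ pointwise, so $N_i\subseteq\Gamma_{i-1}$. Proposition \ref{Prop_Local} now gives
\[
12[F:\Q]\geq[G_\Q:\Gamma_e]=\prod_{i=1}^e[\Gamma_{i-1}:\Gamma_{i-1}\cap H_i]
\geq\prod_{i=1}^e[N_i:N_i\cap H_i]
\geq\frac{n}{\prod_{i=1}^ec(k_i+1)}.
\]

Finally, given $\epsilon>0$, let $\eta:=\epsilon/(1+\epsilon)$. We have $c(k+1)\leq\ell^{k\eta}$ for all but finitely many prime powers $\ell^k$. Hence $\prod_ic(k_i+1)\leq b_\epsilon\, n^\eta$ for a constant $b_\epsilon$ depending only on $\epsilon$. Then $n^{1-\eta}\leq12b_\epsilon[F:\Q]$, that is,
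\[
\#E(F)[\tors]\leq(12b_\epsilon)^{1+\epsilon}\cdot[F:\Q]^{1+\epsilon}.
\]
The exponent of a finite group is at most its order, so the theorem follows.\qed

\end{document}
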